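\documentclass{amsart}

\usepackage{amsmath, amssymb, hyperref, fullpage}

\newcommand{\ic}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\dG}{\check G}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Cup products on the intersection cohomology sheaves of the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the intersection cohomology sheaf of every spherical Schubert variety in an affine Grassmannian is an $E_\infty$-algebra for the ordinary tensor product, equivariantly for arcs and for changes of coordinate. This gives a cup product on the intersection cohomology of every stack that is smooth over a bounded local Hecke stack, including the moduli of shtukas with arbitrary legs. The proof uses a general description of the morphisms out of a tensor product of intersection cohomology sheaves.
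\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Let $X$ be a variety over an algebraically closed field $k$, with an action of a connected linear algebraic group $K$. Sheaves have coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, where $\ell$ is invertible in $k$. If $k=\bbC$, we may identify $\Lambda$ with $\bbC$ and regard them as sheaves for the classical topology. If $X$ is irreducible, we normalize its intersection cohomology complex $\ic_X$ to be the constant sheaf in degree zero on the smooth locus. There is then a canonical map $1\colon\Lambda_X\to\ic_X$.

The product of the constant sheaf need not extend to a commutative and associative product
\[
\ic_X\otimes\ic_X\to\ic_X .
\]
It does extend if $X$ has a small resolution. Braden and Proudfoot \cite{bp} proved that it also extends if $X$ is a unimodular hypertoric variety. We construct such a product for all the simple objects of the geometric Satake category.

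\subsection{Main result}
Let $G$ be a connected reductive group, let $\cO=k[[t]]$, and let $\Gr$ be the affine Grassmannian of $G$. For a dominant coweight $\lambda$, let $\Gr^\lambda$ be the closure of the corresponding $G(\cO)$-orbit, and let $\ic_\lambda$ be its intersection cohomology complex. Set $K_G=G(\cO)\rtimes\operatorname{Aut}(\cO)$, where $\operatorname{Aut}(\cO)$ is the group of substitutions $t\mapsto c_1t+c_2t^2+\cdots$ with $c_1$ invertible. As usual, we tacitly replace $K_G$ by a large finite-dimensional quotient through which it acts.

\begin{theorem}
\label{thm:main}
For every $G$ and $\lambda$ there is a $K_G$-equivariant morphism
\[
\mu\colon\ic_\lambda\otimes\ic_\lambda\to\ic_\lambda
\]
with the following properties.
\begin{enumerate}
\item It is commutative and associative, with unit $1$.
\item Its composition with the Verdier dual of the unit is a perfect pairing.
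\item It lifts to the structure of an $E_\infty$-algebra on $\ic_\lambda$, in the $\infty$-category of sheaves on the stack $[\Gr^\lambda/K_G]$.
\end{enumerate}
\end{theorem}

A product on a sheaf can be pulled back along any smooth morphism, unlike a product on its cohomology. This gives the following consequence.

\begin{corollary}
\label{cor:main}
Suppose that an algebraic stack $Y$ has a smooth morphism to a finite product of stacks of the form $[\Gr^\lambda/K_G]$. Then $\ic_Y$ is an $E_\infty$-algebra. Hence $\IH^\bullet(Y)$ is a graded-commutative $H^\bullet(Y)$-algebra, and restriction to an open substack or to a stalk is a ring homomorphism. This applies to
\begin{enumerate}
\item the transversal slices between orbits in $\Gr$;
\item the closures of nilpotent orbits in $\mathfrak{gl}_n$, and their quotients by $GL_n\times\mathbb G_m$;
\item the moduli stacks of iterated shtukas for a split reductive group, with any number of legs and any bounds.
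\end{enumerate}
In the last case, the Galois group acts on the intersection cohomology of the geometric generic fiber by ring automorphisms.
\end{corollary}

To construct $\mu$ we describe all morphisms out of a tensor product. For this we return to a general $K$-variety $X$, and make the following assumption.

\begin{assumption}
\label{assum:strata}
The variety $X$ has a finite stratification by smooth connected $K$-stable subvarieties $S$, and each $H^\bullet_K(S)$ is concentrated in even degrees.
\end{assumption}

Let $F$ be an object of the equivariant derived category $D^b_K(X)$. We call $F$ \emph{$*$-even} if its $*$-restriction to every stratum is a finite direct sum of even shifts of the constant sheaf. We define \emph{$!$-even} in the same way, and call $F$ \emph{even} if it is both. We call $F$ \emph{spanned} if $H^\bullet_K(F)$ maps onto the cohomology of every stalk of $F$. Write $\Hom^\bullet(F,E)=\bigoplus_n\Hom_{D^b_K(X)}(F,E[n])$.

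\begin{theorem}
\label{thm:multilinear}
Under Assumption \ref{assum:strata}, let $F_1,\dots,F_m$ be even and spanned, and let $E$ be even. Then taking cohomology identifies the homogeneous elements of $\Hom^\bullet(F_1\otimes\cdots\otimes F_m,E)$ with the homogeneous multilinear maps
\[
f\colon H^\bullet_K(F_1)\times\cdots\times H^\bullet_K(F_m)\to H^\bullet_K(E)
\]
that satisfy the following condition.
\begin{itemize}
\item[$(\ast)$] If all arguments except the $i$th are fixed and homogeneous, then the resulting map $H^\bullet_K(F_i)\to H^\bullet_K(E)$ is induced by an element of $\Hom^\bullet(F_i,E)$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $H=H^\bullet_K(X)$. For IC sheaves on suitable projective varieties with a torus action, Ginzburg \cite{gi91} proved that morphisms are the same as $H$-linear maps of cohomology. Bapat \cite{bapat} proved that the cohomology of their tensor product is the tensor product over $H$ of their cohomologies. Whenever Ginzburg's formula holds, Theorem \ref{thm:multilinear} says that
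\[
\Hom^\bullet(F_1\otimes\cdots\otimes F_m,E)=\Hom^\bullet_H\bigl(H^\bullet_K(F_1)\otimes_H\cdots\otimes_HH^\bullet_K(F_m),\,H^\bullet_K(E)\bigr).
\]
In their setting this can also be obtained by combining \cite{bapat} with \cite{gi25}. Our proof uses the parity arguments of \cite{jmw}, and requires neither projectivity nor fixed points.
\end{remark}

\begin{remark}
The rings $\IH^\bullet(\Gr^\lambda)$ are not new. Feigin, Frenkel and Rybnikov \cite{ffr} found a ring structure on each irreducible representation of a simple Lie algebra, and asked for its meaning in the geometry of $\Gr$. Hausel \cite{hausel} extended it to the equivariant intersection cohomology of $\Gr^\lambda$, where it is called the big algebra. He also obtained ring structures on the individual stalks. The commuting operators in Section \ref{sec:product} come from these works, and the cyclicity theorem of \cite{ffr} is an essential input. What we add is that the product comes from a morphism of sheaves, that it is homotopy coherent, and that it therefore exists on the spaces of Corollary \ref{cor:main}. A different approach to such rings, through the quantum cohomology of symplectic resolutions, was proposed in \cite{mp}.
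\end{remark}

\begin{remark}
Hypertoric varieties and slices in $\Gr$ both have symplectic singularities. This alone does not give a product: see Proposition \ref{prop:counter}.
\end{remark}

Section \ref{sec:setup} collects the properties of $\ic_\lambda$ that we need, and Section \ref{sec:multilinear} proves Theorem \ref{thm:multilinear}. Theorem \ref{thm:main} is proved in Sections \ref{sec:product} and \ref{sec:coherence}, and Corollary \ref{cor:main} in Section \ref{sec:applications}.

\section{Setup}
\label{sec:setup}
Passing from $G$ to its adjoint group changes $\Gr^\lambda$ by an equivariant universal homeomorphism. For a product of groups, $\ic_\lambda$ is an external product. The assertions of Theorem \ref{thm:main} are preserved by these operations, so we assume that $G$ is simple and adjoint. Write $K=K_G$ and $R=H^\bullet_K(\mathrm{pt})$. The group $K$ is an extension of $G\times\mathbb G_m$ by a unipotent group. Hence equivariant cohomology and morphisms may equally be computed for $G(\cO)\rtimes\mathbb G_m$.

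We stratify $\Gr^\lambda$ by $K$-orbits. These are affine bundles over partial flag varieties, and they have connected stabilizers, so Assumption \ref{assum:strata} holds. The stalks of $\ic_\lambda$ vanish in odd degrees \cite{lu83}. It follows that $\ic_\lambda$ is $*$-even, and by self-duality it is even. Its ordinary cohomology lies in even degrees, so $H^\bullet_K(\ic_\lambda)$ is free over $R$ and
\begin{equation}
\label{eq:formal}
H^\bullet_K(\ic_\lambda)/R^{>0}H^\bullet_K(\ic_\lambda)=\IH^\bullet(\Gr^\lambda).
\end{equation}

The next lemma is well known. We include a proof, which is a variant of the Thom class argument of \cite{gi91,bapat}.

\begin{lemma}
\label{lem:spanned}
The complex $\ic_\lambda$ is spanned.
\end{lemma}
\begin{proof}
By \eqref{eq:formal} we may use ordinary cohomology. Let $\Fl$ be the affine flag variety, and let $p\colon\Fl\to\Fl_s$ be the $\mathbb P^1$-bundle attached to a simple reflection. We claim that if an Iwahori-equivariant complex $F$ is spanned, then so is $p^*p_*F$. It suffices to show that $H^\bullet(\Fl,F)\to H^\bullet(C,F)$ is onto for every fiber $C$ of $p$.

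Write $C=\mathbb A^1\sqcup\{\infty\}$, where the cohomology sheaves of $F$ are constant on $\mathbb A^1$. There is an exact sequence
\[
H^\bullet_c(\mathbb A^1,F)\to H^\bullet(C,F)\to H^\bullet(F_\infty),
\]
and global classes map onto its last term. The Gysin map identifies its first term with $H^{\bullet-2}(F_0)$. If $a$ is a global class, then the image of $a|_0$ in $H^\bullet(C,F)$ is the product of $a|_C$ with the class of a point. The class of a point is a multiple of the restriction of an ample class on $\Fl$. So the image of the first term also consists of restrictions of global classes, and the claim follows.

Let $\pi\colon\Fl\to\Gr$ be the projection. By the decomposition theorem, $\pi^*\ic_\lambda$ is a direct summand of a complex obtained from a skyscraper sheaf by functors of the form $p^*p_*$. Hence it is spanned. By the Leray--Hirsch theorem, its cohomology is generated over $H^\bullet(\Fl)$ by $\IH^\bullet(\Gr^\lambda)$. Since $H^{>0}(\Fl)$ acts by zero on stalks, $\ic_\lambda$ is spanned.
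\end{proof}

Let $\dG$ be the dual group over $\Lambda$, with Lie algebra $\dg$, and let $V_\lambda$ be its irreducible representation of highest weight $\lambda$. Let $U=U(\dg)$, and let
\[
U_\hbar=\bigoplus_{n\ge0}\hbar^nU_{\le n}\subset U[\hbar]
\]
be the Rees algebra of the PBW filtration, with the $n$th summand in degree $2n$. Then $U_\hbar/\hbar U_\hbar=\Lambda[\dg^*]$. We use the following part of the theorem of Bezrukavnikov and Finkelberg \cite[Theorems 2 and 4]{bf}; see also \cite[Theorem 3.1]{hausel}.

\begin{proposition}
\label{prop:bf}
There are an isomorphism of graded algebras
\[
\Hom^\bullet(\ic_\lambda,\ic_\lambda)\cong(U_\hbar\otimes\End V_\lambda)^{\dG},
\]
an isomorphism $\IH^\bullet(\Gr^\lambda)\cong V_\lambda$, and a regular nilpotent element $\chi\in\dg^*$, with the following property. An element of the algebra acts on $\IH^\bullet(\Gr^\lambda)$ by the endomorphism of $V_\lambda$ obtained by setting $\hbar=0$ and evaluating at $\chi$.
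\end{proposition}

Indeed, the equivalence of \cite{bf} takes equivariant cohomology to Kostant--Whittaker reduction. At $\hbar=0$ this is restriction to a Kostant slice, and $\chi$ is the nilpotent element of the slice.

The proposition is proved in \cite{bf} for $k=\bbC$, but it does not depend on $k$. The variety $\Gr^\lambda$, the group $K$ and the complex $\ic_\lambda$ are defined over $\mathbb Z[1/\ell]$. The $*$- and $!$-restrictions of $\ic_\lambda$ to the orbits are of Tate type and are compatible with base change \cite{rs}. Filtering by orbits, we see that the algebra and the module in the proposition form local systems on $\operatorname{Spec}\mathbb Z[1/\ell]$. Specialization then identifies them for different $k$.

\section{Morphisms out of a tensor product}
\label{sec:multilinear}
In this section $X$ is any $K$-variety satisfying Assumption \ref{assum:strata}. A tensor product of $*$-even complexes is $*$-even. It need not be $!$-even, but the following lemma (compare \cite[Section 2]{jmw}) requires only one condition on each side.

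\begin{lemma}
\label{lem:parity}
If $A$ is $*$-even and $E$ is $!$-even, then $\Hom^\bullet(A,E)$ is concentrated in even degrees.
\end{lemma}
\begin{proof}
Let $i$ be the inclusion of a closed stratum, and let $j$ be the inclusion of its complement. There is an exact sequence
\[
\Hom^\bullet(i^*A,i^!E)\to\Hom^\bullet(A,E)\to\Hom^\bullet(j^*A,j^*E).
\]
The first term is even by Assumption \ref{assum:strata}. The last is even by induction on the number of strata.
\end{proof}

Let $F$ be even and spanned. Choose a finite set $\Sigma$ of homogeneous classes in $H^\bullet_K(F)$ whose images span the stalk at one point of each stratum. These classes define the second map of a distinguished triangle
\begin{equation}
\label{eq:cover}
N\to P\to F,\qquad P=\bigoplus_{a\in\Sigma}\Lambda_X[-\deg a].
\end{equation}

\begin{lemma}
\label{lem:cover}
The complex $N$ is $*$-even. If $A$ is $*$-even and $E$ is $!$-even, then the sequence
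\[
0\to\Hom^\bullet(F\otimes A,E)\to\Hom^\bullet(P\otimes A,E)\to\Hom^\bullet(N\otimes A,E)\to0
\]
is exact.
\end{lemma}
\begin{proof}
On a stratum $S$, finite sums of shifts of the constant sheaf form a category equivalent to that of finitely generated graded free $H^\bullet_K(S)$-modules. Taking a stalk corresponds to reducing modulo $H^{>0}_K(S)$. By Nakayama's lemma, $P|_S\to F|_S$ corresponds to a surjection of free modules. This surjection splits, and its kernel is free on generators of even degree. Thus $N$ is $*$-even.

Now tensor \eqref{eq:cover} with $A$ and apply $\Hom^\bullet(-,E)$. All three terms are concentrated in even degrees by Lemma \ref{lem:parity}. So the connecting maps vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multilinear}]
Choose $\Sigma_i$ and $N_i\to P_i\to F_i$ as in \eqref{eq:cover}. Applying Lemma \ref{lem:cover} to one factor at a time, we see that
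\begin{equation}
\label{eq:injective}
\Hom^\bullet(A\otimes F_1\otimes\cdots\otimes F_m,E)\to\Hom^\bullet(A\otimes P_1\otimes\cdots\otimes P_m,E)
\end{equation}
is injective for every $*$-even $A$. Taking $A=\Lambda_X$ shows that a morphism is determined by the values of the induced multilinear map on $\Sigma_1\times\cdots\times\Sigma_m$. The induced map satisfies $(\ast)$, because a homogeneous class is a morphism from a shifted constant sheaf.

Conversely, suppose that $f$ satisfies $(\ast)$. We construct a morphism inducing it by induction on $m$, and omit shifts from the notation. For $m=1$ this is the condition $(\ast)$ itself. Let $m\ge2$ and set $M=F_2\otimes\cdots\otimes F_m$. By induction, for each $a\in\Sigma_1$ the map $f(a,-,\dots,-)$ is induced by a morphism $M\to E$. Together these give a morphism
\[
g\colon P_1\otimes M\to E.
\]

We claim that $g$ vanishes on $N_1\otimes M$. Apply \eqref{eq:injective} to $F_2,\dots,F_m$, with $A=N_1$. It is then enough to fix $a_j\in\Sigma_j$ for $j\ge2$, and to show that the resulting morphism $g'\colon P_1\to E$ vanishes on $N_1$. The components of $g'$ are the classes $f(a,a_2,\dots,a_m)$ for $a\in\Sigma_1$. By $(\ast)$, the map $f(-,a_2,\dots,a_m)$ is induced by a morphism $F_1\to E$. So $g'$ is the composition $P_1\to F_1\to E$, which vanishes on $N_1$. This proves the claim.

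By Lemma \ref{lem:cover}, $g$ factors through a morphism $F_1\otimes M\to E$. The multilinear map $f'$ that it induces agrees with $f$ whenever the first argument lies in $\Sigma_1$. If the other arguments are fixed and homogeneous, then both $f$ and $f'$ are induced by morphisms $F_1\to E$. Such a morphism is determined by its values on $\Sigma_1$. Therefore $f'=f$.
\end{proof}

\section{Construction of the product}
\label{sec:product}
Theorem \ref{thm:multilinear} reduces the existence of a product to the existence of enough commuting operators.

\begin{proposition}
\label{prop:criterion}
Under Assumption \ref{assum:strata}, let $F$ be even and spanned, and let $1\in H^0_K(F)$. The following data are in bijection.
\begin{enumerate}
\item Commutative and associative products $F\otimes F\to F$ in $D^b_K(X)$ with unit $1$.
\item Commutative graded subalgebras $B\subset\Hom^\bullet(F,F)$ such that $B\cdot1=H^\bullet_K(F)$.
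\end{enumerate}
\end{proposition}
\begin{proof}
Given a product, let $B$ consist of the operators of multiplication by classes in $H^\bullet_K(F)$.

Conversely, let $B$ be given. If $b\in B$ and $b(1)=0$, then $b$ kills $B\cdot1=H^\bullet_K(F)$. So $b=0$ by the case $m=1$ of Theorem \ref{thm:multilinear}. Hence for each class $a$ there is a unique $b_a\in B$ with $b_a(1)=a$. Set
\[
f(a,a')=b_ab_{a'}(1)=b_a(a')=b_{a'}(a).
\]
The last two expressions show that $f$ satisfies $(\ast)$. So $f$ is induced by a unique morphism $\mu\colon F\otimes F\to F$. The unit, commutativity and associativity axioms are equalities between morphisms $F^{\otimes m}\to F$, for $m=1,2,3$. They hold on cohomology, and therefore they hold by Theorem \ref{thm:multilinear}. For the same reason the two constructions are mutually inverse.
\end{proof}

We now find such a subalgebra for $F=\ic_\lambda$. Let $\mathfrak z\subset U(u^{-1}\dg[u^{-1}])$ be the Feigin--Frenkel center. It is a commutative subalgebra consisting of $\dG$-invariant elements, and it is stable under the derivations $\partial_u$ and $u\partial_u$ (see \cite{ffre,ryb}). The shift of argument algebra $\mathcal A_\chi\subset U$ is the image of $\mathfrak z$ under the homomorphism
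\begin{equation}
\label{eq:shift}
xu^{-n}\mapsto x+\delta_{n,1}\chi(x).
\end{equation}

\begin{theorem}[{\cite[Theorem B]{ffr}}]
\label{thm:ffr}
If $\chi$ is regular nilpotent, then $V_\lambda$ is a cyclic $\mathcal A_\chi$-module.
\end{theorem}

The following construction of the two-point Gaudin algebra is taken from \cite{ffre,ryb,hausel}. We give the details in the form that we need.

\begin{lemma}
\label{lem:gaudin}
There is a commutative graded subalgebra of $(U_\hbar\otimes U)^{\dG}$ whose image in $U$, after setting $\hbar=0$ and evaluating at $\chi$, contains $\mathcal A_\chi$.
\end{lemma}
\begin{proof}
For nonzero $z,w\in\Lambda$, define a $\dG$-equivariant homomorphism to $U\otimes U$ by
\[
\ev_{z,w}(xu^{-n})=z^{-n}x\otimes1+w^{-n}\,1\otimes x.
\]
Let $a,b\in\mathfrak z$, with $b$ an eigenvector of $u\partial_u$. The element $\ev_{z,w}(a)$ commutes with every $\ev_{z,w}(\partial_u^jb)$. These are the derivatives at $c=0$ of the rational function $c\mapsto\ev_{z+c,w+c}(b)$. So $\ev_{z,w}(a)$ commutes with all values of this function. Rescaling both points only multiplies the value by a scalar. If $z\ne w$, then the pairs obtained from $(z,w)$ by translation and rescaling are Zariski dense. Hence
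\[
[\ev_{z,w}(a),\ev_{z',w'}(b)]=0
\]
identically in $z,w,z',w'$, and by linearity this holds for all $a,b\in\mathfrak z$.

Write $\ev_{z,1}(a)=\sum_nz^{-n}a_n$. The elements $a_n\in(U\otimes U)^{\dG}$, for varying $a$ and $n$, commute with each other. Each letter placed in the first tensor factor contributes a negative power of $z$, so $a_n\in U_{\le n}\otimes U$. Thus $\hbar^na_n$ is a homogeneous element of $(U_\hbar\otimes U)^{\dG}$. We take the subalgebra generated by these elements.

Modulo $\hbar$, the only surviving terms are those in which every letter placed in the first factor has the form $xu^{-1}$. So the value of $\sum_n\hbar^na_n$ at $\hbar=0$ and $\chi$ is the image of $a$ under \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
Map the algebra of Lemma \ref{lem:gaudin} to $\Hom^\bullet(\ic_\lambda,\ic_\lambda)$ by Proposition \ref{prop:bf}. Let $B$ be the subalgebra generated by its image and by $R$. Since $R$ acts centrally, $B$ is commutative and graded. Its degree zero part is $\Lambda$.

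By Theorem \ref{thm:ffr}, $\IH^\bullet(\Gr^\lambda)$ is a cyclic $B$-module. So its quotient by the action of $B^{>0}$ is one-dimensional. The class $1$ has degree zero, so it is nonzero in this quotient. By \eqref{eq:formal} and the graded Nakayama lemma,
\[
B\cdot1=H^\bullet_K(\ic_\lambda).
\]
The complex $\ic_\lambda$ is even, and it is spanned by Lemma \ref{lem:spanned}. Proposition \ref{prop:criterion} now gives $\mu$ and proves (1).

Let $d=\dim\Gr^\lambda$, and let $\omega$ be the dualizing complex. Ignoring Tate twists, the dual of the unit is a morphism $\tau\colon\ic_\lambda\to\omega[-2d]$. By self-duality,
\[
\Hom(\ic_\lambda\otimes\ic_\lambda,\omega[-2d])=\Hom(\ic_\lambda,\ic_\lambda)=\Lambda,
\]
and every nonzero element of this space is a perfect pairing. The morphism $\tau\circ\mu$ is nonzero on the open orbit. This proves (2).
\end{proof}

\section{Homotopy coherence}
\label{sec:coherence}
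The obstructions to making $\mu$ coherent involve morphisms $\ic_\lambda^{\otimes m}\to\ic_\lambda$ of negative degree, and these need not vanish. We remove them by weights, as in Deligne's argument that purity implies formality.

The stack $[\Gr^\lambda/K]$ and the complex $\ic_\lambda$ are defined over the prime field. Choose an automorphism $\sigma$ of $k$ that acts on $H^2(\mathbb P^1)$ by a scalar $q$ of infinite order. In positive characteristic we take the Frobenius automorphism. In characteristic zero such a $\sigma$ exists because the $\ell$-adic cyclotomic character of $\mathbb Q$ is surjective.

\begin{lemma}
\label{lem:weights}
For every $m\ge0$, the space $\Hom^\bullet(\ic_\lambda^{\otimes m},\ic_\lambda)$ vanishes in odd degrees, and $\sigma$ acts on its part of degree $2j$ by the scalar $q^j$.
\end{lemma}
\begin{proof}
The vanishing is Lemma \ref{lem:parity}. For the second assertion, first let $m=0$. Let $T$ be a split maximal torus of $K$, so that $H^\bullet_K(\ic_\lambda)$ embeds in $H^\bullet_T(\ic_\lambda)$. Choose a $T$-equivariant Demazure resolution $\rho\colon Z\to\Gr^\lambda$. The variety $Z$ is an iterated $\mathbb P^1$-bundle over the prime field, so $\sigma$ acts on $H^{2j}_T(Z)$ by $q^j$. By the decomposition theorem, $H^\bullet_T(\ic_\lambda)$ is a subquotient of $H^\bullet_T(Z)$. This subquotient is defined by the perverse filtration and by the decomposition of a semisimple perverse sheaf according to supports. Both are canonical, so it is compatible with $\sigma$. This proves the case $m=0$.

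For $m>0$, Theorem \ref{thm:multilinear} embeds the morphisms of degree $2j$ into the multilinear maps of degree $2j$ on $H^\bullet_K(\ic_\lambda)$. The embedding commutes with $\sigma$, and $\sigma$ acts on these maps by $q^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Let $\mathcal D$ be the symmetric monoidal stable $\infty$-category of constructible complexes on $[\Gr^\lambda/K]$ (see \cite{lz}). Pullback by $\sigma$ is a symmetric monoidal autoequivalence of $\mathcal D$. Let $\mathcal D^\sigma$ be the homotopy equalizer of $\sigma^*$ and the identity. Its objects are complexes $F$ together with an equivalence $\sigma^*F\simeq F$. The category $\mathcal D^\sigma$ is symmetric monoidal, and so is the forgetful functor to $\mathcal D$. A mapping spectrum in $\mathcal D^\sigma$ is the fiber of $\sigma-1$ on the corresponding mapping spectrum in $\mathcal D$.

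Regard $\ic_\lambda$ as an object of $\mathcal D^\sigma$. Let $\mathcal M_m$ be the space of maps $\ic_\lambda^{\otimes m}\to\ic_\lambda$ in $\mathcal D^\sigma$, and set $W^n=\Hom^n(\ic_\lambda^{\otimes m},\ic_\lambda)$. For $i\ge0$ there is an exact sequence
\[
0\to\operatorname{coker}(\sigma-1\mid W^{-i-1})\to\pi_i\mathcal M_m\to\ker(\sigma-1\mid W^{-i})\to0.
\]
By Lemma \ref{lem:weights}, the operator $\sigma-1$ is invertible on $W^n$ for $n<0$, and it is zero on $W^0$. Hence $\mathcal M_m$ is discrete, and $\pi_0\mathcal M_m=W^0$.

Thus the endomorphism $\infty$-operad of $\ic_\lambda$ in $\mathcal D^\sigma$ is an ordinary operad. It is the endomorphism operad of $\ic_\lambda$ in $D^b_K(\Gr^\lambda)$. By part (1), it receives a map from the commutative operad. This map makes $\ic_\lambda$ an $E_\infty$-algebra in $\mathcal D^\sigma$, and hence in $\mathcal D$.
\end{proof}

\section{Applications and a counterexample}
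\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:main}]
With our normalization, intersection cohomology complexes are preserved by external products and by smooth pullback. These operations also preserve $E_\infty$-algebras, which proves the general assertion. It remains to give the smooth morphisms.

In case (1), transversality means exactly that the slice is smooth over $[\Gr^\lambda/K]$.

In case (2), Lusztig's embedding \cite{lu81} identifies the closure of the nilpotent orbit of Jordan type $\lambda$ with an open subset of $\Gr^\lambda$ for $GL_n$. It is equivariant for $GL_n$, and it matches scaling with loop rotation.

In case (3), let $C$ be a smooth projective curve over a finite field. The stack $\Sht$ classifies points $x_1,\dots,x_n$ of $C$ together with chains of modifications of $G$-bundles
\[
\mathcal E_0\dashrightarrow\mathcal E_1\dashrightarrow\cdots\dashrightarrow\mathcal E_n\cong\operatorname{Frob}^*\mathcal E_0,
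\]
where the $i$th modification is at $x_i$ and is bounded by $\lambda_i$. Restricting the $i$th modification to the formal neighbourhood of $x_i$ gives a morphism
\[
\Sht\to\prod_{i=1}^n\Bigl(C\times_{B\operatorname{Aut}(\cO)}[\Gr^{\lambda_i}/K]\Bigr),
\]
which is smooth by \cite[Propositions 2.8 and 2.9]{laf}. Here $C\to B\operatorname{Aut}(\cO)$ classifies the torsor of formal coordinates. It is smooth because $C$ is smooth. So $\Sht$ is smooth over $\prod_i[\Gr^{\lambda_i}/K]$.

By Lemma \ref{lem:weights}, $\mu$ is invariant under Frobenius, so it descends to the finite field. Its pullback to the generic fiber of $\Sht\to C^n$ is therefore defined over the function field of $C^n$. Hence the induced product on the intersection cohomology of the geometric generic fiber commutes with the Galois group.
\end{proof}

We finish by showing that Theorem \ref{thm:main} does not extend to all symplectic singularities. The Massey product in the proof is the one that underlies the non-formality theorem of \cite{fim}.

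\begin{proposition}
\label{prop:counter}
There is a complex affine hypertoric variety $X$ of dimension four, with an isolated singularity, such that $\ic_X$ is not an $E_\infty$-algebra with unit $1$.
\end{proposition}
\begin{proof}
We use complex coefficients. By \cite{bgmr}, there is such an $X$ whose link $L$ is a compact $3$-Sasakian manifold of dimension seven with $b_2(L)\ge2$. The manifold $L$ is an $SU(2)$- or $SO(3)$-orbibundle over a compact oriented $4$-orbifold $M$, and $b_1(L)=b_3(L)=0$ by \cite{gs}. So the algebra of differential forms on $L$ is quasi-isomorphic to $\Omega^\bullet(M)\oplus z\,\Omega^\bullet(M)$, where $\deg z=3$ and $dz$ represents a generator of $H^4(M)$. In particular $H^2(L)=H^2(M)$ and $H^5(L)=zH^2(M)$.

Choose nonzero classes $\alpha,\beta\in H^2(M)$ with $\alpha^2=[dz]$ and $\alpha\beta=0$. Since forms of degree five on $M$ vanish, the Massey product $\langle\alpha,\alpha,\beta\rangle$ in $L$ is $\pm z\beta\ne0$. It has no indeterminacy, because $H^3(L)=0$.

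Suppose that $\ic_X$ is an $E_\infty$-algebra with unit $1$. The unit is an equivalence on the smooth locus, so restriction is a map of algebras from $R\Gamma(X,\ic_X)$ to the cochains on $L$. This map is an isomorphism on $H^2$, and its source has no cohomology in degrees greater than three. So $\langle\alpha,\alpha,\beta\rangle$ is defined in the source and vanishes there. It must then vanish in $L$, which is a contradiction.
\end{proof}

\end{document}
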